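\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hol}{{\mathcal O}}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Holomorphic extension from quadratic cones without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Chakrabarti and Shafikov that the
holomorphic functions on one of the sides of a quadratic cone in $\C^n$,
$n>1$, all extend across the vertex if and only if the cone has no two-sided
support. The classification of cones is replaced by a separation argument for
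convex sets. The proof also decides extension for each side separately.
\end{abstract}

\section{Introduction.}

By a theorem of Tr\'epreau \cite{trepreau}, CR functions on a smooth real
hypersurface in $\C^n$ extend holomorphically to one side near any point
through which the hypersurface contains no germ of a complex hypersurface.
Chakrabarti and Shafikov \cite{cs} discovered that this fails at singular
points, and they found the correct statement for quadratic cones.

Let $\rho$ be a real quadratic form on $\C^n=\R^{2n}$, $n>1$. For an open
neighbourhood $\Omega$ of the origin put
\[
\Omega^\pm=\{z\in\Omega\colon \pm\rho(z)>0\}.
\]
The set $M=\{\rho=0\}$ is a \emph{quadratic cone} with defining function
$\rho$ if it is irreducible of pure dimension $2n-1$ and $d\rho$ does not
vanish identically on $M$. In that case $\rho$ takes both signs and has rank
at least three. We say that $f\in\Hol(\Omega^+)$ \emph{extends to} an open set
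$U$ if some $F\in\Hol(U)$ coincides with $f$ on all of $U\cap\Omega^+$, and
likewise for $\Omega^-$.

\begin{definition}[\cite{cs}]
The cone $M$ has two-sided support at the origin if each of
$\overline{\Omega^+}$ and $\overline{\Omega^-}$ contains the germ of a complex
hypersurface passing through $0$.
\end{definition}

For instance, the two coordinate axes support the cone $\{|z_1|=|z_2|\}$ in
$\C^2$ from opposite sides. Accordingly, $1/z_1\in\Hol(\Omega^+)$ and
$1/z_2\in\Hol(\Omega^-)$ do not extend across the origin. The main theorem of
\cite{cs} says that extension can fail in no other way.

\begin{theorem}[{\cite[Theorem 1.1]{cs}}]\label{main}
For a quadratic cone $M\subset\C^n$, $n>1$, and any neighbourhood $\Omega$ of
the origin, the following conditions are equivalent.

(a) $M$ has no two-sided support at $0$.

(b) For at least one choice of sign, there is a neighbourhood $U$ of $0$ to
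which every function in $\Hol(\Omega^\pm)$ extends.
\end{theorem}

Its consequence for CR functions, which are defined in Section~\ref{crsec},
reads as follows.

\begin{corollary}[{\cite[Corollary 1.1]{cs}}]\label{cr}
Suppose that $M$ has no two-sided support at $0$. Then there are a
neighbourhood $U$ of $0$ and a choice of sign such that every CR function $f$
on $M\cap\Omega$ is, along $M^{\rm reg}\cap U$, the boundary value of some
$F\in\Hol(U\cap\Omega^\pm)$. This applies to every continuous function $f$ on
$M\cap\Omega$ that is CR on the smooth part $M^{\rm reg}$, and then $F$ is
continuous up to $M^{\rm reg}\cap U$ and equals $f$ there.
\end{corollary}

The proof of Theorem~\ref{main} in \cite{cs} first classifies the quadratic
cones in $\C^2$ into eight types, and then looks for analytic discs or
supporting lines type by type. For $n>2$, a further case analysis, arranged by
hermitian signature, produces a suitable two dimensional slice. The sequel
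\cite{cs2} studies CR functions on subanalytic hypersurfaces and quotes
\cite{cs} for the results on cones. We know of no other proof of the theorem.

Our purpose is to give a proof that uses no classification and treats all
dimensions and signatures at once. It yields a stronger statement, which
concerns one side only. Write
\begin{equation}\label{dec}
\rho=\Re Q+H,
\end{equation}
where $Q$ is a holomorphic quadratic form and $H$ is a hermitian form. Call a
set \emph{nonpositive} if $\rho\le0$ on it. \emph{Lines}, \emph{planes} and
\emph{hyperplanes} are always complex linear subspaces, of dimension $1$, $2$
and $n-1$ respectively.

\begin{theorem}\label{oneside}
Let $\rho$ be a real quadratic form on $\C^n$, $n>1$, that takes a positive
value, and let $\Omega$ be a neighbourhood of the origin. The following
conditions are equivalent.
\begin{enumerate}
\item[(i)] No germ of a complex hypersurface through $0$ is nonpositive.
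\item[(ii)] No hyperplane is nonpositive, and $\{Q=0\}$ is not nonpositive.
\item[(iii)] Some plane contains no nonpositive line.
\item[(iv)] There is a neighbourhood $U$ of $0$ to which every function in
$\Hol(\Omega^+)$ extends.
\end{enumerate}
\end{theorem}

The main new step is Lemma~\ref{hyperplane}, in which the plane in (iii) comes
from separating a point from a convex set. In such a plane, $\rho$ is
automatically positive on the curves $\{Q=\eps\}$, $\eps>0$, and the Cauchy
formula on these curves gives the extension.

Several ingredients are borrowed. Two dimensional slices, and the use of level
curves of $Q$, come from \cite[Section 6]{cs}, where such curves serve for
some of the normal forms. Describing nonpositive subspaces as graphs of
contractions is standard for indefinite inner products (see \cite{bognar}),
and the separation step follows the usual duality method for extremal problems
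of Nehari type. Formula \eqref{F} is the familiar Laurent decomposition on the
annuli $z_1z_2=c$ (see, e.g., \cite{wolpert}); it takes the place of the
Kontinuit\"atssatz.

Section~\ref{formsec} records three elementary properties of quadratic forms,
and Section~\ref{linsec} contains the linear algebra. Both theorems are proved
in Section~\ref{extsec}, with no appeal to the results of \cite{cs}.
Corollary~\ref{cr} is derived in Section~\ref{crsec}.

\section{Real quadratic forms.}\label{formsec}

\begin{lemma}\label{basic}
Let $\rho$ be as in \eqref{dec}.

(a) If $z\neq0$, $\rho(z)\le0$ and $Q(z)\in[0,\infty)$, then the line $\C z$
is nonpositive.

(b) If $\rho$ is positive definite on a line, then $U\cap\{\rho>0\}$ is
connected for every ball $U$ centred at $0$.

(c) If $\rho$ takes a negative value, then the closure of $\{\rho<0\}$ is
$\{\rho\le0\}$.
\end{lemma}

\begin{proof}
(a) For $\zeta\in\C$ we have
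$\rho(\zeta z)=\Re(\zeta^2)Q(z)+|\zeta|^2H(z)\le|\zeta|^2\rho(z)\le0$.

(b) In suitable real linear coordinates $(x,y,u)$ we have $\rho=|x|^2-|y|^2$,
where $x\in\R^k$ and $k\ge2$. Shrinking $y$ and $u$ to zero joins each point
of $\{\rho>0\}$, within this set, to the connected set
$\{x\ne0,\ y=0,\ u=0\}$. Hence $\{\rho>0\}$ is connected. A radial
homeomorphism of $\C^n$ onto $U$ maps it onto $U\cap\{\rho>0\}$.

(c) If $\rho(z)=0$ and $\rho(v)<0$, then
$\rho(z+sv)+\rho(z-sv)=2s^2\rho(v)<0$ for every $s>0$. So one of the points
$z\pm sv$ lies in $\{\rho<0\}$.
\end{proof}

\section{Nonpositive hyperplanes.}\label{linsec}

\begin{lemma}\label{hyperplane}
Let $e\in\C^n$ satisfy $\rho(te)=|t|^2$ for all $t\in\C$. If every plane
containing $e$ contains a nonpositive line, then there is a nonpositive
hyperplane.
\end{lemma}

\begin{proof}
Choose a hyperplane $W$ with $\C^n=\C e\oplus W$. Completing the square gives
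\[
\rho(te+w)=|t+a(w)|^2-p(w),\qquad t\in\C,\ w\in W,
\]
where $a\colon W\to\C$ is $\R$-linear and $p$ is a real quadratic form on $W$.
For $v\in W\setminus\{0\}$, a nonpositive line in $\C e\oplus\C v$ differs
from $\C e$. It is therefore the graph of a $\C$-linear map
$\mu_v\colon\C v\to\C$, and
\begin{equation}\label{local}
|\mu_v+a|^2\le p\quad\text{on }\C v.
\end{equation}
In particular, $p\ge0$ on $W$.

Let $\mathcal C$ be the set of $\R$-linear maps $T\colon W\to\C$ with
$|T|^2\le p$. It is compact and convex, and it contains $0$. It suffices to
find $T\in\mathcal C$ such that $\mu=T-a$ is $\C$-linear, since then
\[
\rho(\mu(w)e+w)=|T(w)|^2-p(w)\le0,
\]
and the graph of $\mu$ is a nonpositive hyperplane. To any $\R$-linear
$T\colon W\to\C$ attach the real linear functional
\[
T^\sharp(w)=\Re T(w)-\Im T(iw).
\]
The equations $T^\sharp(w)=T^\sharp(iw)=0$ say that $T(iw)=iT(w)$. Thus we
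have to show that $a^\sharp$ belongs to the compact convex set
$\{T^\sharp\colon T\in\mathcal C\}$.

Suppose that it does not. The separation theorem, applied in the real dual of
$W$, gives a vector $v\in W$, necessarily nonzero, such that
\begin{equation}\label{sep}
T^\sharp(v)<a^\sharp(v)\quad\text{for all }T\in\mathcal C.
\end{equation}
Let $\pi\colon W\to\C v$ be an $\R$-linear projection that is orthogonal with
respect to $p$, so that $p\circ\pi\le p$. (It exists even if $p$ is
degenerate. Since $p\ge0$, a vector on which $p$ vanishes is $p$-orthogonal to
all of $W$, so the Gram--Schmidt process applies to a real basis beginning
with $v,iv$.) By \eqref{local}, the map $T=(\mu_v+a)\circ\pi$ belongs to
$\mathcal C$. On $\C v$ the difference $T-a=\mu_v$ is $\C$-linear, and so
$T^\sharp(v)=a^\sharp(v)$. This contradicts \eqref{sep}.
\end{proof}

\section{Holomorphic extension: proof of Theorems \ref{oneside} and
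\ref{main}.}\label{extsec}

\subsection{Extension from a plane with no nonpositive line}

\begin{lemma}\label{extension}
Suppose that a plane $L$ contains no nonpositive line. Then for every
neighbourhood $\Omega$ of $0$ there is a neighbourhood $U\subset\Omega$ of $0$
to which every $f\in\Hol(\Omega^+)$ extends.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(a), the image under $Q$ of the compact set
$\{z\in L\colon|z|=1,\ \rho(z)\le0\}$ misses $[0,\infty)$. The same is then
true for every holomorphic quadratic form $q$ on $L$ close enough to $Q|_L$.
Take such a $q$ which is nondegenerate, and choose linear coordinates
$z=(z_1,z_2,z')$ on $\C^n$ in which $L=\{z'=0\}$ and $q=z_1z_2$. (The variable
$z'$ is absent if $n=2$.) By homogeneity,
\begin{equation}\label{pos}
\rho(z_1,z_2,0)>0\quad\text{whenever }z_1z_2\in[0,\infty)\text{ and }
(z_1,z_2)\ne(0,0).
\end{equation}
After a dilation we may also assume that $\Omega$ contains the closed unit
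polydisc.

By \eqref{pos}, the unit circles in the $z_1$-axis and in the $z_2$-axis lie
in $\Omega^+$. Hence there is a ball $U$ centred at $0$, of radius less than
$1$, such that the points $(\zeta,z_1z_2/\zeta,z')$ and
$(z_1z_2/\zeta,\zeta,z')$ lie in $\Omega^+$ for all $z\in U$ and $|\zeta|=1$.
For $f\in\Hol(\Omega^+)$, the formula
\begin{equation}\label{F}
F(z)=\frac1{2\pi i}\int_{|\zeta|=1}
\frac{f(\zeta,z_1z_2/\zeta,z')}{\zeta-z_1}\,d\zeta
+\frac1{2\pi i}\int_{|\eta|=1}
\frac{z_2\,f(z_1z_2/\eta,\eta,z')}{\eta(\eta-z_2)}\,d\eta
\end{equation}
therefore defines a holomorphic function on $U$.

For $z\in U$ with $c=z_1z_2\ne0$, consider the compact annulus
\[
A_z=\{(\zeta,c/\zeta,z')\colon|c|\le|\zeta|\le1\},
\]
which passes through $z$. If $z=(\eps,\eps,0)$ with $\eps>0$ small, then
$A_z\subset\Omega^+$ by \eqref{pos}. By continuity, $A_z\subset\Omega^+$ for
all $z$ in a nonempty open set $V\subset U\cap\Omega^+$. Fix $z\in V$ and put
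$g(\zeta)=f(\zeta,c/\zeta,z')$. Since $|c|<|z_1|<1$, the Cauchy formula gives
\[
f(z)=g(z_1)=\frac1{2\pi i}\int_{|\zeta|=1}\frac{g(\zeta)\,d\zeta}{\zeta-z_1}
-\frac1{2\pi i}\int_{|\zeta|=|c|}\frac{g(\zeta)\,d\zeta}{\zeta-z_1}.
\]
In the last integral substitute $\zeta=c/\eta$. This reverses the orientation
and turns $d\zeta/(\zeta-z_1)$ into $z_2\,d\eta/(\eta(\eta-z_2))$. The right
hand side becomes \eqref{F}, so $F=f$ on $V$.

Finally, $\rho$ is positive definite on the $z_1$-axis, so $U\cap\Omega^+$ is
connected by Lemma~\ref{basic}(b). Hence $F=f$ on all of $U\cap\Omega^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{oneside}}

(i)$\Rightarrow$(ii). Hyperplanes are hypersurfaces, and so is $\{Q=0\}$
unless $Q\equiv0$. In the latter case $\{Q=0\}=\C^n$, which is not
nonpositive by hypothesis.

(ii)$\Rightarrow$(iii). Since $\{Q=0\}$ is not nonpositive, there is a vector
$e$ with $Q(e)=0$ and $\rho(e)=1$. Then $\rho(te)=|t|^2$ by \eqref{dec}. As no
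hyperplane is nonpositive, Lemma~\ref{hyperplane} gives a plane through $e$
that contains no nonpositive line.

(iii)$\Rightarrow$(iv). This is Lemma~\ref{extension}.

To return from (iv) to (i), observe that if $h\in\Hol(\Omega)$ vanishes at $0$
and has no zeros in $\Omega^+$, then $1/h\in\Hol(\Omega^+)$ extends to no
neighbourhood of $0$. Indeed, an extension $F$ to a small ball $U$ centred at
$0$ would satisfy $hF=1$ on the nonempty open set $U\cap\Omega^+$. This
identity would then hold on $U$, and in particular at $0$.

(iv)$\Rightarrow$(ii). If (ii) fails, apply the observation with $h$ a linear
form or $h=Q$.

(ii)$\Rightarrow$(i). If (i) fails, the nonpositive germ is the zero set of a
holomorphic function $h$ on a small ball $\Omega_0$ centred at $0$. By the
observation, (iv) fails for $\Omega_0$. We have shown that (ii) implies (iv)
for every neighbourhood of $0$, so (ii) fails. \qed

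\subsection{Proof of Theorem~\ref{main}}

The form $\rho$ takes both signs. By Lemma~\ref{basic}(c), applied to $\rho$
and to $-\rho$, the sets $\overline{\Omega^\pm}$ and $\{\pm\rho\ge0\}$
coincide near the origin. Thus (a) says that condition (i) of
Theorem~\ref{oneside} holds for at least one of the forms $\rho$ and $-\rho$,
while (b) says the same of condition (iv). \qed

\section{CR functions: proof of Corollary~\ref{cr}.}\label{crsec}

This deduction is the one in \cite[Section 3]{cs}, and is included for
completeness. The singular set of $M$ is the kernel $N$ of the real form
$\rho$. Orient $M^{\rm reg}=M\setminus N$ by the unit normal
$\nu=\nabla\rho/|\nabla\rho|$. A function $f\in L^1_{\rm loc}(M\cap\Omega)$ is
called \emph{CR} if $\int_{M^{\rm reg}}f\,\dbar\varphi=0$ for all smooth
$(n,n-2)$-forms $\varphi$ compactly supported in $\Omega$. In other words, the
current $f[M]^{0,1}$ is $\dbar$-closed.

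A continuous $f$ that is CR on $M^{\rm reg}$ is CR in this sense. To see this,
let $r\ge3$ be the rank of $\rho$. Take cutoff functions $\chi_\eps$ equal to
$1$ near $N$, supported within distance $\eps$ of $N$, and with
$|d\chi_\eps|=O(1/\eps)$. The set $M$ is the product of $N$ and a cone of
dimension $r-1$, so the part of $M$ in the support of $\chi_\eps\varphi$ has
volume $O(\eps^{r-1})$. Therefore
\[
\int_{M^{\rm reg}}f\,\dbar\varphi
=\int_{M^{\rm reg}}f\,\dbar(\chi_\eps\varphi)=O(\eps^{r-2})\to0 .
\]

We use the classical jump theorem (\cite{chirka}, see also
\cite[Chapters 1 and 2]{kytmanov}) in the following local form. \emph{Let $S$
be a smooth real hypersurface, closed in an open set $D\subset\C^n$ and
oriented by a unit normal $\nu$. Let $f\in L^1_{\rm loc}(S)$, and let $u$ be a
distribution on $D$ with $\dbar u=f[S]^{0,1}$. Then $u$ is holomorphic off $S$
and, up to a sign fixed by the orientation convention,
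\begin{equation}\label{jump}
u(\zeta+\eps\nu(\zeta))-u(\zeta-\eps\nu(\zeta))\to f(\zeta),
\qquad\eps\to0^+,
\end{equation}
in $L^1_{\rm loc}(S)$. The convergence is locally uniform if $f$ is
continuous.}

Now let $B\subset\Omega$ be a ball centred at $0$. By Theorem~\ref{main},
after replacing $\rho$ by $-\rho$ if necessary, all functions in
$\Hol(B\cap\Omega^+)$ extend to a fixed neighbourhood $U\subset B$ of $0$.
Given a CR function $f$, Dolbeault's theorem provides a distribution $u$ on
$B$ with $\dbar u=f[M]^{0,1}$. It is holomorphic off $M$, and after a possible
change of sign it satisfies \eqref{jump} on $M^{\rm reg}\cap B$. Let
$G\in\Hol(U)$ be the extension of $u|_{B\cap\Omega^+}$, and put $F=G-u$ on
$U\cap\Omega^-$. Since $G$ is continuous across $M$, \eqref{jump} gives
$F(\zeta-\eps\nu(\zeta))\to f(\zeta)$ in $L^1_{\rm loc}(M^{\rm reg}\cap U)$.
If $f$ is continuous, the convergence is locally uniform, so $F$ is continuous
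up to $M^{\rm reg}\cap U$ and equals $f$ there. \qed

\end{document}
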